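\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cR{{\mathcal R}}
\def\cH{{\mathcal H}}
\def\al{\alpha}
\def\ba{{\bar\alpha}}
\def\ep{\epsilon}
\def\wt{\widetilde}
\def\Var{\mathop{\rm Var}}
\def\Cov{\mathop{\rm Cov}}

\begin{document}

\title{Upper and lower tails for Riesz potentials of stable intersection measures in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a symmetric $\beta$-stable process in $\R^d$. Chen and Rosen found the logarithmic upper tail of the centered energy $\iint|X_s-X_r|^{-\sigma}\,dr\,ds$ for $\sigma<\min\{3\beta/2,d\}$. We extend their theorem to every $0<\sigma<d$, uniformly in a short distance cutoff, at all levels between the standard deviation and the maximum of the energy. From $\sigma=3\beta/2$ on, their rate competes with a Gaussian rate, and we find the exact crossover. The exponent changes at $\sigma=2\beta$. We also determine the lower tail for every $0<\sigma<d$. This gives the asymptotics of the self-repelling partition function, which Chen and Rosen left open.
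\end{abstract}

\section{Introduction}

Throughout, $X$ is a symmetric stable process in $\R^d$ with index $\beta\in(0,2]$. So $\E e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, where $\psi$ is even, homogeneous of degree $\beta$ and positive off the origin. Isotropy is not assumed. We fix $0<\sigma<d$ and put
\[
\al=\sigma/\beta,\qquad \ba=\min\{\al,2\}.
\]
The Riesz potential at $0$ of the intersection measure of $X$ is
\[
\eta_t=\iint_{0\le r<s\le t}|X_s-X_r|^{-\sigma}\,dr\,ds .
\]
Its mean is finite only if $\al<1$. Chen and Rosen \cite{CR} constructed the renormalized version $\gamma_t$ of $\eta_t-\E\eta_t$ for $\al<3/2$. Their main theorem states that
\begin{equation}\label{CR}
\lim_{a\to\infty}a^{-\beta/\sigma}\log\P\{\gamma_1\ge a\}=-\kappa,\qquad 0<\sigma<\min\{3\beta/2,d\}.
\end{equation}
To describe $\kappa$, let $\cE(g)=(2\pi)^{-d}\int\psi|\widehat g|^2$ and $\cK_0(\nu)=\frac12\iint|x-y|^{-\sigma}\nu(dx)\nu(dy)$. For every $\al<2$ we let $\kappa$ be the largest constant such that
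\begin{equation}\label{GN}
\cK_0(g^2)\le(\cE(g)/\kappa)^{\al}\,\|g\|_2^{4-2\al},\qquad g\in L^2(\R^d).
\end{equation}
The constant of \cite{CR} is expressed through a number $\rho$ which, by Plancherel's formula, equals $\sup_g2\cK_0(g^2)/(\|g\|_2^2+\cE(g))^2$. Optimizing over dilations gives $\kappa=\al(2-\al)^{(2-\al)/\al}(2\rho)^{-1/\al}$, which is their expression.

Formula (\ref{CR}) says nothing about $3\beta/2\le\sigma<d$, and nothing about the lower tail. We settle both.

For $\sigma\ge3\beta/2$ the variances of the approximations to $\gamma_1$ diverge, so a cutoff has to be kept. Fix a continuous, strictly positive, positive definite function $K$ with $|x|^\sigma K(x)\to1$ as $|x|\to\infty$. An example is $K(x)=(1+|x|^2)^{-\sigma/2}$. Set
\[
H_T=\iint_{0\le r<s\le T}K(X_s-X_r)\,dr\,ds,\qquad \bar H_T=H_T-\E H_T,\qquad v_T=\Var H_T .
\]
By scaling, $T^{\al-2}H_T$ has the law of $\eta_1$ with $|x|^{-\sigma}$ replaced by
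\[
K_T(x)=T^\al K(T^{1/\beta}x),
\]
a Riesz kernel smoothed at distance $T^{-1/\beta}$. We show in Section \ref{s2} that $T^{\al-2}\bar H_T\to\gamma_1$ in law if $\al<3/2$, and that for some $\chi\in(0,\infty)$
\begin{equation}\label{var}
v_T\sim\begin{cases}\chi T^{4-2\al},&\al<3/2,\\ \chi T\log T,&\al=3/2,\\ \chi T,&\al>3/2.\end{cases}
\end{equation}

Let $\cK(\nu)=\frac12\iint K(x-y)\nu(dx)\nu(dy)$. For $\al\ge2$ we let $\kappa$ be the largest constant such that
\begin{equation}\label{Sob}
\cK(g^2)\le(\cE(g)/\kappa)^2,\qquad g\in L^2(\R^d).
\end{equation}
In all cases $0<\kappa<\infty$ (see the Appendix). Put
\[
I_T(x)=\kappa\,T\,(x/T^2)^{1/\ba}.
\]
Here is our main result.

\begin{theorem}\label{main}
Let $0<\sigma<d$. Let $T\to\infty$, and let $a=a_T$ satisfy $a/\sqrt{v_T}\to\infty$ and $a/T^2\to0$.

{\rm(i)} If $\sigma<3\beta/2$, then $-\log\P\{\bar H_T\ge a\}\sim I_T(a)$.

{\rm(ii)} If $\sigma\ge3\beta/2$, then
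\begin{equation}\label{cross}
-\log\P\{\bar H_T\ge a\}\sim\min_{0\le x\le a}\Big\{\frac{(a-x)^2}{2v_T}+I_T(x)\Big\}.
\end{equation}
\end{theorem}

Since $H_T\le K(0)T^2/2$, this covers every order strictly between the standard deviation and the maximum. For $\al\le2$ we have $I_T(bT^{2-\al})=\kappa b^{\beta/\sigma}$. As $T$ may grow arbitrarily fast compared with $b$, part (i) contains (\ref{CR}).

The two terms in (\ref{cross}) balance when $a$ has the order
\[
T^{1/2}(\log T)^{3/4}\quad(\al=3/2),\qquad T^{(2\ba-2)/(2\ba-1)}\quad(\al>3/2).
\]
Below this order the tail is Gaussian. At this order the minimizer jumps from $0$ to $\frac{2\ba-2}{2\ba-1}a$. Above it, the formula of Chen and Rosen holds with the same constant as long as $\sigma<2\beta$, while for $\sigma\ge2\beta$ the rate is $\kappa\sqrt a$ and $\kappa$ is determined by the cutoff kernel.

We turn to the lower tail. It is shown in \cite{CR} that it is negligible on the scale of (\ref{CR}), and the asymptotics of $\E e^{-\eta_t}$ and $\E e^{-\gamma_t}$ are posed there as a problem. Let $c_0=\E|X_1|^{-\sigma}$ and
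\[
b(t)=\frac{c_0\,t^{2-\al}}{(1-\al)(2-\al)}\quad(\al\ne1),\qquad b(t)=c_0\,t\log t\quad(\al=1).
\]
Note that $\gamma_t+b(t)=\eta_t$ when $\al<1$.

\begin{theorem}\label{low1}
Let $0<\sigma<\min\{3\beta/2,d\}$. If $\beta=2$, assume also that $\sigma>1$. Then
\[
{\sf f}=\lim_{t\to\infty}t^{-1}\log\E\exp\{-\gamma_t-b(t)\}
\]
exists and is finite. It is negative if $\sigma<\beta$ and positive if $\sigma>\beta$. In these two cases let $\kappa_-=|1-\al|\,(|{\sf f}|/(2-\al))^{(2-\al)/(1-\al)}$. Then
\begin{align*}
\lim_{\ep\to0}\ep^{\beta/(\beta-\sigma)}\log\P\{\eta_1\le\ep\}&=-\kappa_-,&&\sigma<\beta,\\
\lim_{a\to\infty}e^{-a/c_0}\log\P\{\gamma_1\le-a\}&=-c_0e^{-1-{\sf f}/c_0},&&\sigma=\beta,\\
\lim_{a\to\infty}a^{-\beta/(\sigma-\beta)}\log\P\{\gamma_1\le-a\}&=-\kappa_-,&&\sigma>\beta.
\end{align*}
\end{theorem}

In the excluded Brownian cases the free energy is superlinear. For a path $f$ on $[0,1]$ write $\cH(f)=\iint_{r<s}|f(s)-f(r)|^{-\sigma}dr\,ds$.

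\begin{theorem}\label{low2}
Let $\beta=2$, and let $\varsigma^2$ be the largest eigenvalue of the covariance matrix of $X_1$. As $\ep\to0$,
\[
-\varsigma^2\log\P\{\eta_1\le\ep\}\sim\begin{cases}J_\sigma\,\ep^{-2/\sigma},&\sigma<1,\\ 2\ep^{-2}(\log\ep)^2,&\sigma=1<d,\end{cases}
\]
where $J_\sigma=\inf\{\frac12\int_0^1\dot f^2:\ f\in H^1([0,1];\R),\ \cH(f)\le1\}\in(0,\infty)$.
\end{theorem}

By scaling and Laplace's method, $-\log\E e^{-\eta_t}$ is then asymptotic to a multiple of $t^{(4-\sigma)/(2+\sigma)}$ if $\sigma<1$, and to $\frac32t(\varsigma^{-1}\log t)^{2/3}$ if $\sigma=1$.

For the remaining exponents $\E H_T$ has order $T$, and we treat all orders between the standard deviation and the mean.

\begin{theorem}\label{low3}
Let $3\beta/2\le\sigma<d$. If $T\to\infty$, $a/\sqrt{v_T}\to\infty$ and $a/T\to0$, then
\[
-\log\P\{\bar H_T\le-a\}\sim\begin{cases}\dfrac{a^2}{4\chi T\log(T/a)},&\sigma=3\beta/2,\\[3mm] \dfrac{a^2}{2\chi T},&\sigma>3\beta/2.\end{cases}
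\]
\end{theorem}

All our results are on the logarithmic scale, and we have no closed formula for ${\sf f}$.

Apart from \cite{CR}, the closest earlier result is the upper tail of the mutual Riesz energy of two independent processes, found for $\sigma<\min\{2\beta,d\}$ by Bass, Chen and Rosen \cite{BCR2}. No centering is needed there, and no Gaussian regime occurs. For self-intersection local times of random walks, precise logarithmic upper tails are due to Asselah \cite{A} in dimensions $d\ge5$ at the order of the mean, and to Castell \cite{Ca} and Laurent \cite{La} above that order; see also \cite{Chen,Ko}. Rates of the form (\ref{cross}) go back to Nagaev's work \cite{N} on independent summands with stretched exponential tails. Theorem \ref{low1} is modelled on the lower tails for renormalized self-intersection local times in \cite{BC,BCR1}, from which we take the use of subadditivity. The new difficulty is the long range of the kernel. The Brownian case $\sigma=1$ is the polyelectrolyte of de Gennes et al.\ \cite{dG}, who predicted a stretched chain. Li and Mueller \cite{LM} found its radius in $\R^3$ up to logarithmic factors. We include that case to complete the list of lower tails.

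To prove Theorem \ref{main} we sort the pairs of times into light and heavy ones. The light pairs behave like a sum of small independent variables. The energy of the heavy pairs is determined by the occupation times of a few cubes. An operator comparison shows that tilting the first part does not change the cost of the second. We use Varadhan's triangular decomposition, its combination with level sets of the occupation measure as in Asselah and Castell \cite{AC}, and the projection on a torus of Donsker and Varadhan \cite{DV}.

\medskip
Outline: Section \ref{s2} contains the moment bounds and (\ref{var}). Section \ref{s3} studies occupation times under a small tilt. Theorem \ref{main} is proved in Section \ref{s4}, and Theorems \ref{low1}--\ref{low3} in Section \ref{s5}. The Appendix compares the variational problems on a torus and on $\R^d$.

\medskip
Conventions: For a random variable $U$ we write $\bar U=U-\E U$. Balls $B(z,R)$ are closed. The occupation measure of a time interval $I$ is $\ell_I(\cdot)=\int_I1\{X_s\in\cdot\}ds$. We put $\cR=\{1,2,4,\dots\}$, and the \emph{scale} of $x\in\R^d$ is the least $R\in\cR$ with $|x|\le R$. Thus $K(x)\asymp R^{-\sigma}$ if $x$ has scale $R$. The constants $c,C$ may change from line to line. The Bochner measure of $K$ is $\widehat K$, so that $K(x)=\int\cos(\xi\cdot x)\widehat K(d\xi)$. Finally $\al'=\min\{\al,7/4\}$, so that $K(x)\le C|x|^{-\beta\al'}$.

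\section{Moment estimates and renormalization}\label{s2}

If the jumps larger than $1$ are removed from $X_1$, what remains has a Schwartz characteristic function. Hence the law of $X_1$ is the convolution of a Schwartz density with a probability measure. By scaling, for all measurable $W\ge0$,
\begin{equation}\label{heat}
\sup_z\E W(z+X_u)\le Cu^{-d/\beta}\sup_y\int_{B(y,u^{1/\beta})}W .
\end{equation}
This is the only heat kernel bound we need.

\begin{lemma}\label{frost}
Let $0<\omega<\min\{1,d/\beta\}$ and $M(I)=\sup_{z\in\R^d,\,R\in\cR}R^{-\beta\omega}\ell_I(B(z,R))$. Then $\|M([0,t])\|_p\le Ct^{1-\omega}p^\omega$ for all $t>0$ and $p\ge1$.
\end{lemma}

\begin{proof}
We bound the supremum over all $R>0$. By scaling we may then take $t=1$. Fix $\omega<\omega_1<\omega_2<\min\{1,d/\beta\}$. By (\ref{heat}), $\P\{X_u\in B(z,2R)\}\le C(R^\beta/u)^{\omega_2}$. The Markov property gives
\[
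\E\,\ell_{[0,1]}(B(0,2R))^n\le\frac{n!\,(CR^{\beta\omega_2})^n}{\Gamma(1+n(1-\omega_2))}\le(CnR^\beta)^{\omega_2n}.
\]
Every ball $B$ of radius $R$ satisfies
\[
\ell_{[0,1]}(B)^{n+1}=(n+1)\int_0^11_B(X_s)\ell_{[s,1]}(B)^nds\le(n+1)\int_0^1\ell_{[s,1]}(B(X_s,2R))^nds.
\]
So $\|\sup_z\ell_{[0,1]}(B(z,R))\|_{n+1}\le C(1\wedge nR^\beta)^{\omega_1}$ as soon as $n\omega_2\ge(n+1)\omega_1$. Multiply by $R^{-\beta\omega}$ and sum over $R\in2^\Z$.
\end{proof}

\begin{lemma}\label{pot}
Let $\mu_R$, $R\in\cR$, be measures such that $\mu_R(B(z,R))\le m(R)$ and $\mu_R(B(z,S))\le m'(S)$ for all $z$ and all $R,S\in\cR$, with $m$ nondecreasing. Put
\[
W(z)=\sum_{R\in\cR}R^{-\sigma}\mu_R(B(z,R)),\qquad \Theta=\sup_z\E\int_0^tW(z+X_u)\,du .
\]
For each $0\le\vartheta<1-\sigma/d$,
\[
\Theta\le C\sum_{S\in\cR}(S^\beta\wedge t)\,S^{-\sigma}m(S)^\vartheta m'(S)^{1-\vartheta}.
\]
\end{lemma}

\begin{proof}
Fix $u$, and let $S$ be the least element of $\cR$ with $S^\beta\ge u$. If $R\ge S$, we bound $\mu_R(B(\cdot,R))$ by $m(R)^\vartheta m'(R)^{1-\vartheta}$. If $R<S$, then $\E\mu_R(B(z+X_u,R))$ is at most $m(S)$, and by (\ref{heat}) it is at most $C(R/S)^dm'(S)$. Since $d(1-\vartheta)>\sigma$, the terms with $R<S$ add up to at most $CS^{-\sigma}m(S)^\vartheta m'(S)^{1-\vartheta}$. Thus
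\[
\E W(z+X_u)\le C\sum_{R\in\cR,\ R^\beta\ge u}R^{-\sigma}m(R)^\vartheta m'(R)^{1-\vartheta}.
\]
Now integrate over $u\le t$.
\end{proof}

The \emph{energy} of a set $A$ of pairs $r<s$ is $H(A)=\iint_AK(X_s-X_r)\,dr\,ds$. For an interval $I$, $H(I)$ denotes the energy of all pairs $r<s$ in $I$.

Let $A=[0,t]\times[t,2t]$ and condition on the path up to time $t$. Then $H(A)\le C\int_t^{2t}W(X_s)ds$, with $\mu_R=\ell_{[0,t]}$ for all $R$. By the Markov property (Kac's moment formula), the $i$-th conditional moment of this integral is at most $i!\,\Theta^i$. Apply Lemma \ref{pot} with $\vartheta=0$ and $m'(S)=t\wedge M([0,t])S^{\beta\omega}$, where $\omega>\al'-1$. Lemma \ref{frost} gives
\[
\|\Theta\|_p\le Cp\,t^{2-\al'}\sum_{S\in\cR}(1\wedge S^\beta/t)^{1+\omega}(S^\beta/t)^{-\al'}\le Cp\,t^{2-\al'}.
\]
Also $\Theta\le Ct^2$. With $h(t)=\min\{t^2,t^{2-\al'}\}$ we obtain
\begin{equation}\label{rect}
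\|\Theta\|_p\le Cp\,h(t),\qquad\|H(A)\|_p\le Cp^2h(t).
\end{equation}

Let $t_j=2^{-j}T$. Up to a null set, the triangle $\{0\le r<s\le T\}$ is the disjoint union of the squares
\[
[2it_j,(2i+1)t_j]\times[(2i+1)t_j,(2i+2)t_j],\qquad j\ge1,\quad0\le i<2^{j-1}.
\]
The energies of the squares of one level $j$ are i.i.d. Let $Y_j$ be their centered sum, so that $\bar H_T=\sum_jY_j$. Put $s_j=2^{j/2}h(t_j)$. For $T\ge2$,
\begin{equation}\label{sums}
\sum_{j\ge1}s_j\le C\begin{cases}T^{2-\al},&\al<3/2,\\ \sqrt T\log T,&\al=3/2,\\ \sqrt T,&\al>3/2,\end{cases}
\qquad
\sum_{j\le j_0}s_j\le C\begin{cases}j_0\sqrt T,&\al=3/2,\\ t_{j_0}^{3/2-\al'}\sqrt T,&\al>3/2.\end{cases}
\end{equation}
For $p\ge2$, $\lambda>0$ and any set $\mathcal J$ of levels,
\begin{equation}\label{Y}
\|Y_j\|_p\le Cp^3s_j,\qquad
\E\exp\Big\{-\lambda\sum_{j\in\mathcal J}Y_j\Big\}\le\exp\Big\{C\lambda^2\Big(\sum_{j\in\mathcal J}s_j\Big)^2\Big\}.
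\end{equation}
The first bound follows from (\ref{rect}) and the Marcinkiewicz--Zygmund inequality, whose constant is $O(\sqrt p)$. For the second, use $\E e^{-\lambda\bar Z}\le e^{\lambda^2\E Z^2/2}$ for $Z\ge0$, and then H\"older's inequality with weights proportional to $s_j$.

Suppose that $\al<3/2$, and let $\gamma^T_t$ be the centered energy of $[0,t]$ for the kernel $K_T$. We have $K_T(x)\le C|x|^{-\sigma}$ and $K_T(x)\to|x|^{-\sigma}$. By (\ref{rect}), scaling and Fatou's lemma, the Riesz energy of $[0,u]\times[u,2u]$ has $L^2$ norm at most $Cu^{2-\al}$. Dominated convergence, on each square and then over the levels, shows that $\gamma_t^T$ converges in $L^2$ to the series that defines $\gamma_t$ in \cite{CR}. Moreover $\gamma_t\overset d=t^{2-\al}\gamma_1$. By (\ref{Y}) and uniform integrability,
\begin{equation}\label{neg}
\E e^{-\lambda\gamma_t}=\lim_{T\to\infty}\E e^{-\lambda\gamma^T_t}\le\exp\{C\lambda^2t^{4-2\al}\},\qquad\lambda>0.
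\end{equation}

We return to general $\al$. The function $k(u)=\E K(X_u)=\int e^{-u\psi}d\widehat K$ is convex and decreasing. So (\ref{heat}) gives
\begin{equation}\label{k}
k(u)\le Cu^{-\al'},\qquad|k'(u)|\le Cu^{-\al'-1}.
\end{equation}

\begin{lemma}\label{lvar}
Formula {\rm(\ref{var})} holds. If $\al\ge3/2$, then $\|\bar H_T\|_4\le C\sqrt{v_T}$ for large $T$.
\end{lemma}

\begin{proof}
Let $P_u$ be the semigroup of $X$, and $c(x,y,z)=\Cov(P_xK(X_y),P_zK(X_y))$. Two overlapping time intervals either cross or are nested. Hence
\[
v_T=\int_0^T(T-u)\phi(u)\,du,\qquad\phi(u)=2\iint_{\substack{x,y,z\ge0\\x+y+z=u}}[c(x,y,z)+c(0,y,x+z)]\,dx\,dy .
\]
The L\'evy--Khintchine formula gives $\psi(\xi+\xi')+\psi(\xi-\xi')\le2\psi(\xi)+2\psi(\xi')$. By convexity of the exponential, $\Cov(\cos\xi\cdot X_y,\cos\xi'\cdot X_y)\ge0$, and therefore $c\ge0$. Since $P_zK\le P_zK(0)=k(z)$,
\[
c(x,y,z)\le k(x+y)\,[k(z)-k(y+z)].
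\]
As $c$ is symmetric in $x$ and $z$, (\ref{k}) bounds the integrand of $\phi$ by
\[
C\,[y(u-y)]^{-\al'}\min\{1,y/(u-y)\}.
\]
This is integrable on the simplex because $\al'<2$. So $\phi(u)\le C\min\{u^2,u^{2-2\al'}\}$.

If $\al>3/2$, then $v_T/T\to\int_0^\infty\phi<\infty$. If $\al\le3/2$, scaling and dominated convergence show that $u^{2\al-2}\phi(u)$ tends to the value of $\phi(1)$ for the kernel $|x|^{-\sigma}$. Both limits are positive: for either kernel, $c$ is continuous on $(0,\infty)^3$ and $c(x,y,x)$ is the variance of a nonconstant variable. This proves (\ref{var}).

For $\al>3/2$ the fourth moment bound follows from (\ref{sums}) and (\ref{Y}). For $\al=3/2$, cut $[0,T]$ into $n=2^{j_0}\asymp\log^4T$ equal blocks. The block energies are independent, so
\[
\|\bar H_T\|_4\le C\big(\sqrt{nv_{T/n}}+n^{1/4}\sqrt{T/n}\,\log T+j_0\sqrt T\big)\le C\sqrt{T\log T}.\qedhere
\]
\end{proof}

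\section{Occupation times of the tilted process}\label{s3}

Fix a block length $t>0$ and a number $q\ge1$. Let $w$ be a function of $(X_u-X_0)_{u\le t}$ which is invariant under $X\mapsto-X$ and satisfies
\[
\E w=1,\qquad q^{-1}\le w\le q .
\]
Let $\wt\P$ be the law under which the increment paths on the blocks $[(i-1)t,it]$ are independent, each with density $w$ relative to its law under $\P$. We call $\wt\P$ a \emph{$q$-tilt}. We shall see that, as $q\to1$, the occupation times have the same large deviations under $\wt\P$ as under $\P$, however many blocks there are.

In this section the state space is $\R^d$ or a torus $\T=\R^d/S_0\Z^d$, and $\cE$ is the Dirichlet form of $X$ on that space. For bounded $V$ let $\Lambda(V)=\sup_{\|g\|_2=1}\{\int Vg^2-\cE(g)\}$ and
\[
A_Vf(z)=\E_z\Big[w\exp\Big\{\int_0^tV(X_u)du\Big\}f(X_t)\Big].
\]

\begin{lemma}\label{op}
Let $V\ge0$ be bounded, and let $f\ge0$ with $\|f\|_2=1$. Then
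\[
\langle f,A_V^nf\rangle\le e^{nt\Lambda(q^2V)}.
\]
If $n$ is even and $\lambda:=q^{-2}\int Vf^2-\cE(f)\ge0$, then $\langle f,A_V^nf\rangle\ge e^{nt\lambda}$.
\end{lemma}

\begin{proof}
Write $P^V$ for $A_V$ when $w=1$, and $P=P^0$. By the Feynman--Kac formula, $P^V$ is self-adjoint with norm $e^{t\Lambda(V)}$, and $\Lambda(V)\ge0$. The operator $A_0$ is convolution with a symmetric probability measure, and
\[
1-\langle f,A_0f\rangle=\tfrac12\E\big[w\,\|f(\cdot+X_t)-f\|_2^2\big].
\]
So this quantity lies between $q^{-1}$ and $q$ times $1-\langle f,Pf\rangle$.

The operators $A^\pm=A_0+q^{\pm1}(P^V-P)$ are self-adjoint and preserve positivity, and $A^-f\le A_Vf\le A^+f$ for all $f\ge0$. The inequality $q^2(e^x-1)\le e^{q^2x}-1$ now gives
\begin{align*}
\langle f,A^+f\rangle&\le1+q^{-1}\big(\langle f,P^{q^2V}f\rangle-1\big)\le e^{t\Lambda(q^2V)},\\
\langle f,A^-f\rangle&\ge1+q\big(\langle f,P^{V/q^2}f\rangle-1\big).
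\end{align*}
The first line bounds $\|A^+\|$, which proves the first assertion. By Jensen's inequality for spectral measures, $\langle f,P^{V/q^2}f\rangle\ge e^{t\lambda}\ge1$, and $\langle f,(A^-)^nf\rangle\ge\langle f,A^-f\rangle^n$ for even $n$. This proves the second.
\end{proof}

\begin{lemma}\label{up}
Start $X$ uniformly on $\T$, and let $T=nt$. For Borel sets $Q_1,\dots,Q_l\subset\T$ and $y\in\R^l$,
\[
\wt\P\{\ell_{[0,T]}(Q_i)\ge y_i\text{ for all }i\}\le e^{-\mathcal I(y/q^2)},
\]
where $\mathcal I(y)=\inf\{\cE(g):\|g\|_2^2=T,\ \int_{Q_i}g^2\ge y_i\text{ for all }i\}$.
\end{lemma}

\begin{proof}
For $\lambda\in[0,\infty)^l$ let $V=\sum\lambda_i1_{Q_i}$. Apply Lemma \ref{op} to $V/q^2$ with $f$ constant. By Chebyshev's inequality the probability is at most $\exp\{T\Lambda(V)-\lambda\cdot y/q^2\}$.

The function $\mathcal I$ is convex, since $\cE(|g|)\le\cE(g)$ and $\nu\mapsto\cE(\sqrt\nu)$ is convex. It is lower semicontinuous, since the form domain embeds compactly in $L^2(\T)$. Its Legendre transform is $T\Lambda(V)$ on $[0,\infty)^l$ and $+\infty$ elsewhere. Optimize over $\lambda$ and use the Fenchel--Moreau theorem.
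\end{proof}

\begin{lemma}\label{down}
Start $X$ in $\R^d$ with density $\varphi(z)=e^{-\pi|z|^2}$. Consider a sequence of $q$-tilts with $q\to1$, and times $\tau=nt\to\infty$ with $n$ even. If $\|g\|_2=1$ and $O$ is a weak neighbourhood of the probability measure $g^2dz$, then
\[
\liminf\tau^{-1}\log\wt\P\{\tau^{-1}\ell_{[0,\tau]}\in O\}\ge-\cE(g).
\]
\end{lemma}

\begin{proof}
We may assume that $g\ge0$ and $\cE(g)<\infty$. By approximation in the form norm, it suffices to treat $g=\int_0^\infty\mu e^{-\mu u}P_ug_0\,du$ with $\mu>0$ and $0\le g_0\in C_c^\infty$. This function is continuous. It is strictly positive by scaling, because the density of $X_1$ is positive near $0$.

Let $V=\mu g_0/g$, and let $\mathcal L$ be the generator of $X$. Then $(\mathcal L+V)g=\mu g$. Since $V$ is bounded with compact support, the essential spectrum of $\mathcal L+V$ is $(-\infty,0]$. So $\Lambda(V)\ge\mu$ is an isolated eigenvalue. The resolvent improves positivity, so this eigenvalue is simple and has a positive eigenfunction. That eigenfunction is not orthogonal to $g$, hence is a multiple of $g$. Thus $\Lambda(V)=\mu$, and perturbation theory gives, for bounded $U$,
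\begin{equation}\label{pert}
\Lambda(V+sU)=\mu+s\int Ug^2+O(s^2).
\end{equation}

Put $Z(U)=\langle\varphi,A_{V+U}^n\varphi\rangle$. Lemma \ref{op}, applied after adding the constant $\|U\|_\infty$ to the potential, gives $\limsup\tau^{-1}\log Z(U)\le\Lambda(V+U)$. Every $0\le f\in C_c^\infty$ is bounded by a multiple of $\varphi$, so the same lemma gives $\liminf\tau^{-1}\log Z(0)\ge\mu$. Consider the probability measure
\[
Z(0)^{-1}\exp\Big\{\int_0^\tau V(X_u)du\Big\}\varphi(X_\tau)\,d\wt\P .
\]
By (\ref{pert}) and Chebyshev's inequality, $\tau^{-1}\int_0^\tau U(X_u)du\to\int Ug^2$ in probability under this measure, for each bounded $U$. Apply this to $V$ and to finitely many test functions that define a neighbourhood inside $O$. Since $\varphi\le1$, the lower limit in the lemma is at least $\mu-\int Vg^2=-\cE(g)$.
\end{proof}

\section{Large deviations: the upper tail}\label{s4}

Let $a$ be as in Theorem \ref{main}. Put
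\[
L_1=a^2/v_T\ \text{ if }\al\ge3/2,\qquad L_1=\infty\ \text{ if }\al<3/2,\qquad L_2=T(a/T^2)^{1/\ba},
\]
and $L=\min\{L_1,L_2\}$. Then $L\to\infty$, $L_2=o(T)$ and $a=T^{2-\ba}L_2^{\ba}$. If $\al\ge2$, then $L_2=\sqrt a\ge T^{1/4}$ for large $T$. We pass to subsequences freely, and so assume that
\[
L/L_1\to c_1,\qquad L/L_2\to c_2 .
\]
Call a variable $U=U_T$ \emph{negligible} if $L^{-1}\log\P\{|U|>\ep a\}\to-\infty$ for every $\ep>0$. By Markov's inequality it is enough that $\|U\|_L=o(a)$.

We fix the exponents of Lemmas \ref{frost} and \ref{pot} as follows. If $\al<1$, take $\al<\omega<\min\{1,d/\beta\}$. If $\al\ge1$, then $d>\beta$, and we take $0<\vartheta<1-\sigma/d$ and $3/4<\omega<1$ with
\begin{equation}\label{par}
\omega(1-\vartheta)^2>\al/2\quad\text{if }\al<2,\qquad 1-\omega<\vartheta/16\quad\text{if }\al\ge2.
\end{equation}
Set
\[
\delta=L_2^{-1/8},\qquad m(R)=\min\{\delta^2\sqrt a\,R^{\sigma/2},\ \delta T\},\qquad N=T^{1-\omega}L_2^\omega\log L_2 .
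\]
When $\al<2$ it helps to use the variable $x=R^\beta L_2/T$, in which
\begin{equation}\label{xvar}
T^2R^{-\sigma}=ax^{-\al},\qquad m(R)=T\min\{\delta^2x^{\al/2},\delta\},\qquad NR^{\beta\omega}=Tx^\omega\log L_2 .
\end{equation}
Define $R_1$ and $R_2$ by $R_1^\beta=TL_2^{-C_0}$ and $T^2R_2^{-\sigma}=\delta^2a$. The constant $C_0\ge4$ is so large that $NR^{\beta\omega}\le m(R)$ for all $R\in\cR$ with $R<R_1$. For $\al<2$ this is possible by (\ref{xvar}), as $\omega>\al/2$. For $\al\ge2$ there is no such $R$. Note that $m(R)=\delta^2\sqrt a\,R^{\sigma/2}$ for $R\le R_2$.

Let $0\le r<s\le T$, and let $R$ be the scale of $X_s-X_r$. We call the pair $(r,s)$
\begin{align*}
\text{\emph{light}}\quad&\text{if}\quad\ell_{[r,s]}(B(X_r,R))\le m(R)\ \text{ and }\ M([r,s])\le N,\\
\text{\emph{heavy}}\quad&\text{if}\quad\ell_{[r,s]}(B(X_r,R))>m(R)\ \text{ and }\ R_1\le R\le R_2 .
\end{align*}
Both properties depend only on the increments of $X$ in $[r,s]$. Let $F$ and $G$ be the energies of the light and of the heavy pairs.

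By Lemma \ref{frost}, $\P\{M([0,T])>N\}\le(C/\log L_2)^{L_2}$. Off this event, a pair that is neither light nor heavy has $R>R_2$, and all such pairs have energy at most $C\delta^2a$. Hence
\begin{equation}\label{rest}
H_T-F-G\ \text{ is negligible.}
\end{equation}

\subsection{The light pairs}

\begin{lemma}\label{light}
One can cut $[0,T]$ into an even number $n$ of blocks of length $t$, with $t=o(L_2)$ if $\al\ge2$, so that the following holds. There are centered variables $D_1,\dots,D_n$, given by one and the same even function of the increments on the respective blocks, such that $D=\sum D_i$ satisfies
\[
(L/a)\|D_1\|_\infty\to0,\qquad(L/a^2)\Var D\to c_1,\qquad\bar F-D\text{ is negligible.}
\]
\end{lemma}

\begin{proof}
Whenever we take $D=0$, we take $n=2$.

Suppose first that $\al<1$. For fixed $r$ and $R$, the times $s$ such that $(r,s)$ is light with scale $R$ have measure at most $\min\{m(R),NR^{\beta\omega}\}$. By (\ref{xvar}),
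\[
F\le Ca\log L_2\sum_xx^{-\al}\min\{\delta,x^\omega\}\le Ca\,\delta^{1-\al/\omega}\log L_2=o(a).
\]
Here and below $x$ runs through a geometric progression of ratio $2^\beta$. So $D=0$ works. From now on $\al\ge1$.

\emph{Step 1: one square.} Let $u=t_j$, and let $Z$ be the energy of the light pairs in $[0,u]\times[u,2u]$. Let $\mu_R$ be the image under $X$ of Lebesgue measure on
\[
\{r\in[0,u]:\ \ell_{[r,u]}(B(X_r,R))\le m(R),\ M([r,u])\le N\}.
\]
Then $Z\le C\int_u^{2u}W(X_s)ds$, with $W$ as in Lemma \ref{pot}. A set of diameter at most $R$ has $\mu_R$-measure at most $m(R)$: apply the first condition at times $r$ approaching the infimum of those that are mapped into the set. In the same way, $\mu_R(B(z,S))\le u\wedge NS^{\beta\omega}$. So Lemma \ref{pot} gives the deterministic bound $\Theta\le C\theta_j$, where
\[
\theta_j=\sum_{S\in\cR}(S^\beta\wedge t_j)S^{-\sigma}m(S)^\vartheta(t_j\wedge NS^{\beta\omega})^{1-\vartheta}.
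\]
Since $\mu_R\le\ell_{[0,u]}$, we also have $\|\Theta\|_2\le Ch(t_j)$ by (\ref{rect}). Kac's formula yields $\E Z^i\le i!\,C^ih(t_j)^2\theta_j^{i-2}$ for $i\ge2$. Let $Y_j'$ be the centered light energy of all squares of level $j$. It is a sum of $2^{j-1}$ independent copies of $\bar Z$, so Bernstein's inequality gives
\begin{equation}\label{bern}
\|Y'_j\|_L\le C(\sqrt L\,s_j+L\theta_j).
\end{equation}

\emph{Step 2: $\sum_j\theta_j=o(a/L_2)$.} Let $\al<2$. By (\ref{xvar}), with $x=S^\beta L_2/T$,
\[
t_j\wedge NS^{\beta\omega}\le T(\log L_2)\,2^{-j\vartheta}(1\wedge x)^{\omega(1-\vartheta)}.
\]
Together with $m\le\delta T$ this gives
\[
\sum_j\theta_j\le C\frac a{L_2}\delta^\vartheta\log L_2\sum_x(x\wedge L_2)\,x^{-\al}(1\wedge x)^{\omega(1-\vartheta)^2}\le C\frac a{L_2}\delta^\vartheta\log^2L_2 .
\]
In the last step we used $\al\ge1$, (\ref{par}) and $\al/2>\al-1$.

Let $\al\ge2$, so that $a/L_2=L_2$ and $S^\beta\le S^{\sigma/2}$. Each term of the double sum over $(j,S)$ is at most
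\[
(\delta^2L_2)^\vartheta N^{1-\vartheta}\le T^{1-\omega-\vartheta/16}L_2\log L_2 .
\]
We use this for the $O(\log^2T)$ terms with $2^jS^\sigma\le T^3$. Each of the other terms is at most $T^22^{-j}S^{-\sigma}$, and they add up to $O(1)$. The claim follows from (\ref{par}).

By (\ref{bern}) we conclude that
\begin{equation}\label{crit}
\sum_{j\in\mathcal J}Y_j'\ \text{ is negligible whenever }\ \sqrt L\sum_{j\in\mathcal J}s_j=o(a).
\end{equation}

\emph{Step 3: choice of $D$.} If $\al<3/2$, or if $\al=3/2$ and $L_2\ge\log^2T$, then $c_1=0$, and (\ref{sums}) shows that (\ref{crit}) applies to the set of all levels. So $D=0$ works.

In the two remaining cases we use $n=2^{j_0}$ blocks $B_i$. Let $F(B_i)$ be the light energy of $B_i$. Then $\bar F=\sum_i\bar F(B_i)+\sum_{j\le j_0}Y'_j$.

Let $\al>3/2$. We have $m(1)\to\infty$, $N\to\infty$ and $L/a\to0$. Let $t\to\infty$ so slowly that $t\le m(1)\wedge N$, $t=o(L_2)$ and $Lt^2/a\to0$. Every pair inside a block is then light. Take $D_i=\bar H(B_i)$, so that $|D_i|\le Ct^2$. By (\ref{var}), $\Var D=nv_t\sim v_T$. By (\ref{sums}), $\sum_{j\le j_0}s_j=o(\sqrt{v_T})$, and (\ref{crit}) applies because $L\le a^2/v_T$.

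Finally let $\al=3/2$ and $L_2\le\log^2T$. Take $n\asymp\log^{C_1}T$ with $C_1$ a large constant. Again $\sum_{j\le j_0}s_j=o(\sqrt{v_T})$. Let $\Omega_0$ be the event that, for all $i$,
\[
|\bar H(B_i)|\le\sqrt t\log^{11}T,\qquad M(B_i)\le t^{1-\omega}\log^{4\omega}T .
\]
Use (\ref{Y}) and Lemma \ref{frost} with $p=\log^3T$. They give $\P(\Omega_0^c)\le2ne^{-\log^3T}$ for large $T$. This is smaller than any power of $T$ or of $e^{-L}$. On $\Omega_0$ we have $M(B_i)\le N$ and, since $\omega>3/4$,
\[
\ell_{B_i}(B(z,R))\le\min\{t,\ t^{1/4}R^{\sigma/2}\log^3T\}\le m(R),
\]
provided $C_1$ is large; note that $\delta^2\sqrt a\ge T^{1/4}$. So $F(B_i)=H(B_i)$ on $\Omega_0$. Let $D_i$ be the centered version of $\bar H(B_i)1\{|\bar H(B_i)|\le\sqrt t\log^{11}T\}$. All energies are $O(T^2)$, so the event $\Omega_0^c$ changes means and variances by $o(1)$. Hence $\sum_i\bar F(B_i)-D$ is negligible and $\Var D\sim nv_t\sim v_T$. Lastly, $(L/a)\|D_1\|_\infty\le Cn^{-1/2}\log^{11}T\to0$.
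\end{proof}

\subsection{The heavy pairs}

\begin{lemma}\label{heavy}
Let $\wt\P$ be $q$-tilts on the blocks of Lemma \ref{light}, with $q\to1$. For every $x>0$,
\[
\lim L_2^{-1}\log\wt\P\{G\ge xa\}=-\kappa x^{1/\ba}.
\]
\end{lemma}

\begin{proof}
The law of $G$ does not depend on the starting point. Fix a small $\ep>0$. Constants in this proof may depend on $x$ and $\ep$.

\emph{Upper bound.} Let $S_0$ be a power of $2$ with $S_0\asymp L_2(R_2+T^{1/\beta})$. Then
\begin{equation}\label{size}
R_2/S_0\to0,\qquad TS_0^{-\beta}\to0,\qquad S_0/R_1\le L_2^C .
\end{equation}
Project $X$ on $\T=\R^d/S_0\Z^d$, start it uniformly, and let $\ell$ be the occupation measure of the projection up to time $T$. For a measure $\nu$ on $\T$ put
\[
\cK_\T(\nu)=\frac12\iint_{|z-z'|\le2dR_2}K(z-z')\,\nu(dz)\nu(dz'),
\]
where $z-z'$ stands for its shortest representative.

We claim that on $\{G\ge xa\}$ there is a quadratic form $\Phi(\nu)=\sum c_{Q,Q'}\nu(Q)\nu(Q')$ with the following properties. It has at most $C\sqrt{L_2}$ terms, the $Q,Q'$ are dyadic cubes of side at least $cR_1$, the coefficients lie in $[0,CR_1^{-\sigma}]$, and
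\begin{equation}\label{cert}
\Phi(\nu)\le\cK_\T(\nu)\ \text{ for all }\nu,\qquad\Phi(\ell)\ge(1-\ep)xa .
\end{equation}

Call a dyadic cube $Q$ of side $R\in\cR\cap[R_1,R_2]$ \emph{dense} if $\ell(Q)\ge3^{-d}m(R)$. Summing a geometric series shows that
\[
\sum_{R\in\cR,\,R\le R_2}\ \sum_{Q\text{ of side }R}R^{-\sigma}\nu(Q)^2\le C\cK_\T(\nu).
\]
For $\nu=\ell$ each dense cube contributes at least $9^{-d}\delta^4a$ to the left side. Let $J=\lceil C_2\delta^{-4}\rceil=\lceil C_2\sqrt{L_2}\rceil$ with $C_2$ large. If there are at least $J$ dense cubes, the terms belonging to $J$ of them, divided by $C$, give the required form.

Suppose there are fewer than $J$ dense cubes. Partition $\T\times\T$ into the maximal dyadic cubes $Q\times Q'$ whose side is at most $\ep_1(1\vee{\rm dist}(Q,Q'))$, where $\ep_1$ is a small constant. If $z-z'$ has scale $R\le R_2$, the member of the partition containing $(z,z')$ has side comparable to $\ep_1R$. Since $K$ is continuous, positive and asymptotic to $|\cdot|^{-\sigma}$, we can fix $\ep_1$ so that $\inf K\ge(1-\ep)\sup K$ on each such member. If $(r,s)$ is heavy with scale $R$, then $X_r$ and $X_s$ lie within $CR$ of a dense cube of side $R$. So at most $CJ$ members contain a point $(X_r,X_s)$ or $(X_s,X_r)$ with $(r,s)$ heavy. Sum $\frac12(\inf_{Q\times Q'}K)\,\nu(Q)\nu(Q')$ over these members. The resulting form satisfies (\ref{cert}), and the claim is proved.

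Round the masses $\ell(Q)$ that occur in $\Phi$ down to multiples of $TL_2^{-C_3}$. This changes $\Phi(\ell)$ by at most
\[
C\sqrt{L_2}\,R_1^{-\sigma}T^2L_2^{-C_3}\le Ca\,(R_2/R_1)^\sigma L_2^{1/2-C_3},
\]
which is $o(a)$ if $C_3$ is large. By (\ref{size}), there are at most $\exp\{C\sqrt{L_2}\log L_2\}=e^{o(L_2)}$ possible lists of cubes and rounded masses. Thus $\{G\ge xa\}$ is covered by $e^{o(L_2)}$ events $\{\ell(Q_i)\ge y_i\text{ for all }i\}$, each with the property that
\[
\nu(Q_i)\ge y_i/q^2\text{ for all }i\quad\Longrightarrow\quad\cK_\T(\nu)\ge(1-2\ep)xa .
\]
By Lemma \ref{up} and Lemma \ref{torus} of the Appendix, each of these events has probability at most $\exp\{-(\kappa((1-2\ep)x)^{1/\ba}-o(1))L_2\}$. Let $\ep\to0$.

\emph{Lower bound.} If $\al<2$, put $R_0=(T/L_2)^{1/\beta}$, $\lambda=1$, $\tau=T$ and $\cK_*=\cK_0$. If $\al\ge2$, put $R_0=1$ and $\cK_*=\cK$. By the optimality of $\kappa$ in (\ref{GN}) and (\ref{Sob}), we can choose $g$, and also $\lambda>0$ in the second case, so that
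\[
\|g\|_2=1,\qquad\lambda^2\cK_*(g^2)>x,\qquad\lambda\cE(g)<\kappa x^{1/\ba}+\ep .
\]
In the second case let $\tau\sim\lambda L_2$ be a multiple of $2t$. In both cases
\[
\tau\le T,\qquad\tau R_0^{-\beta}\sim\lambda L_2,\qquad\tau^2R_0^{-\sigma}\sim\lambda^2a .
\]
Let $\nu$ be the normalized occupation measure of $X/R_0$ on $[0,\tau]$. Approximate the kernel of $\cK_*$ from below by continuous functions with compact support in $\R^d\setminus\{0\}$. We obtain $x'>x$, a constant $C_4$ and a weak neighbourhood $O$ of $g^2dz$ with this property: for large $T$, on $\{\nu\in O\}$, the pairs in $[0,\tau]$ with $C_4^{-1}\le|X_s-X_r|/R_0\le C_4$ have energy at least $x'a$.

The scales of these pairs are comparable to $R_0$ and lie in $[R_1,R_2]$. Those which are not heavy have energy at most $C\tau R_0^{-\sigma}m(CR_0)=O(\delta^2a)$. So $\nu\in O$ implies $G\ge xa$. Apply Lemma \ref{down} to the process $R_0^{-1}X_{R_0^\beta u}$. It gives $\wt\P\{\nu\in O\}\ge\exp\{-(\lambda\cE(g)+o(1))L_2\}$.
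\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{light} and Taylor's formula,
\begin{equation}\label{mgf}
L^{-1}\log\E e^{\lambda LD/a}\to c_1\lambda^2/2,\qquad\lambda\in\R .
\end{equation}
The variables $\bar H_T$, $\bar F$ and $H_T-F$ are all $o(a)$ in probability. For the first this holds because $a^2/v_T\to\infty$, for the second by Lemma \ref{light}, and for the third by (\ref{rest}) and Lemma \ref{heavy} with $w=1$. So the constant $\E(H_T-F)=(H_T-F)-\bar H_T+\bar F$ is $o(a)$. Consequently
\begin{equation}\label{dec}
\bar H_T-D-G\ \text{ is negligible.}
\end{equation}

The right side of (\ref{cross}) equals $\min_{0\le x\le1}\{L_1(1-x)^2/2+\kappa L_2x^{1/\ba}\}$, and $I_T(a)=\kappa L_2$.

If $c_1=0$, which is always so in case (i), then $D$ is negligible by (\ref{mgf}). Lemma \ref{heavy} gives $-\log\P\{\bar H_T\ge a\}\sim\kappa L_2$, as required. If $c_2=0$, then $G$ is negligible by Lemma \ref{heavy}. Now (\ref{mgf}) and the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} give $-\log\P\{\bar H_T\ge a\}\sim L_1/2$, as required.

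Let $c_1,c_2>0$. For fixed $\lambda\in\R$, the weight $w=e^{\lambda LD_1/a}/\E e^{\lambda LD_1/a}$ defines $q$-tilts with $q\to1$. For $x\ge0$,
\[
\E\big[e^{\lambda LD/a}\,\big|\,G\ge xa\big]=\E e^{\lambda LD/a}\cdot\frac{\wt\P\{G\ge xa\}}{\P\{G\ge xa\}} .
\]
By Lemma \ref{heavy} the ratio is $e^{o(L)}$. So (\ref{mgf}) also holds for the conditional law, and the G\"artner--Ellis theorem yields
\[
L^{-1}\log\P\{D\ge ya,\ G\ge xa\}\to-\frac{y_+^2}{2c_1}-\frac{\kappa x^{1/\ba}}{c_2},\qquad x\ge0,\ y\in\R .
\]
For the lower bound on $\P\{\bar H_T\ge a\}$, take $y=1-x+\ep$ and use (\ref{dec}). For the upper bound, cover $\{D+G\ge(1-\ep)a\}$ by $\{G\ge a\}$ and the events $\{D\ge(1-(i+2)\ep)a,\ G\ge i\ep a\}$, $0\le i\le1/\ep$. Letting $\ep\to0$ gives (\ref{cross}). \qed

\section{Large deviations: the lower tail}\label{s5}

We use two standard facts. The first is the entropy inequality
\begin{equation}\label{ent}
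\log\E e^{-U}\ge-\E_{\mathbb Q}U-{\rm Ent}({\mathbb Q}\,|\,\P)
\end{equation}
for bounded $U$. The second is the one-sided G\"artner--Ellis theorem \cite{PS}. Suppose that $L\to\infty$ and $L^{-1}\log\E e^{-\lambda LU}\to\Psi(\lambda)$ for all $\lambda>0$, where $\Psi$ is finite, differentiable and strictly convex. If $\Psi'(\lambda_0)=-y$ for some $\lambda_0>0$, then
\begin{equation}\label{GE}
L^{-1}\log\P\{U\le y\}\to\lambda_0y+\Psi(\lambda_0).
\end{equation}
When $\beta=2$ we also need the elementary Gaussian estimates
\begin{equation}\label{gau}
\E|z+X_u|^{-\sigma}\le C|z|^{-\sigma},\qquad|z|^\sigma\,\E|z+X_u|^{-\sigma}\to1\ \text{ as }|z|/\sqrt u\to\infty .
\end{equation}

\subsection{Proof of Theorem \ref{low1}}

Let $\Gamma_t=\gamma_t+b(t)$. Since $b''(u)=c_0u^{-\al}$ and $b(0)=0$, the Riesz energy of $[0,s]\times[s,s+t]$ has mean $b(s+t)-b(s)-b(t)$. Hence $\Gamma_{s+t}$ is the sum of $\Gamma_s$, an independent copy of $\Gamma_t$, and that nonnegative energy. So $\log\E e^{-\Gamma_t}$ is subadditive. It is locally bounded above by (\ref{neg}). Therefore
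\[
{\sf f}=\inf_{t>0}t^{-1}\log\E e^{-\Gamma_t}\in[-\infty,\infty)
\]
exists as a limit. If $\al<1$, then $\Gamma_t=\eta_t>0$, so ${\sf f}<0$. By scaling,
\begin{equation}\label{Psi}
\Psi(\lambda):=\lim_{t\to\infty}t^{-1}\log\E e^{-\lambda\Gamma_t}=\begin{cases}{\sf f}\,\lambda^{1/(2-\al)},&\al\ne1,\\ {\sf f}\,\lambda+c_0\lambda\log\lambda,&\al=1.\end{cases}
\end{equation}

To bound ${\sf f}$ from below we add to $X$ an independent L\'evy process $X'$ with two properties: the law of $X+X'$ on $[0,t]$ has entropy $h_0t<\infty$ relative to that of $X$, and
\begin{equation}\label{fast}
\int_1^\infty\E|X_u+X'_u|^{-\sigma}du<\infty .
\end{equation}
If $\beta=2$, a nonzero linear drift will do, by (\ref{gau}) and $\sigma>1$.

If $\beta<2$, let $\Pi$ be the L\'evy measure of $X$. Fix $0<\beta'<\min\{\sigma,\beta\}$ and put $g(x)=|x|^{\beta-\beta'}1\{|x|>1\}$. Let $X'$ be compound Poisson with jump measure $g\Pi$. Then
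\[
h_0=\int[(1+g)\log(1+g)-g]\,d\Pi<\infty .
\]
In polar coordinates $\Pi=r^{-1-\beta}dr\,\pi(d\theta)$, where the support of $\pi$ spans $\R^d$. For $|\xi|\le1$ the exponent of $X'$ is therefore at least $c\int|\xi\cdot\theta|^{\beta'}\pi(d\theta)\ge c|\xi|^{\beta'}$. So the exponent of $X+X'$ is at least $c|\xi|^{\beta'}$ everywhere, and
\[
\E|X_u+X_u'|^{-\sigma}\le C\int|\xi|^{\sigma-d}e^{-cu|\xi|^{\beta'}}d\xi=Cu^{-\sigma/\beta'}.
\]
This proves (\ref{fast}).

Positive definiteness gives $\E K_T(X_u)\ge\E K_T(X_u+X'_u)$. Likewise
\[
\Delta(u):=c_0u^{-\al}-\E|X_u+X_u'|^{-\sigma}=C\int|\xi|^{\sigma-d}e^{-u\psi(\xi)}(1-\E\cos\xi\cdot X_u')\,d\xi>0 .
\]
Apply (\ref{ent}) to $\lambda\gamma_t^T$, and let $T\to\infty$ using (\ref{neg}) and Fatou's lemma. We get
\begin{equation}\label{lb}
\log\E e^{-\lambda\Gamma_t}\ge-\lambda b(t)+\lambda\int_0^t(t-u)\Delta(u)\,du-h_0t .
\end{equation}
Since $\int_1^t(t-u)b''(u)du=b(t)+O(t)$, (\ref{fast}) and (\ref{lb}) show that ${\sf f}>-\infty$. If $\al>1$, then $b\le0$, and (\ref{lb}) gives $\Psi(\lambda)\ge c\lambda-h_0$ for all $\lambda>0$. Hence ${\sf f}>0$.

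In all three cases $\Psi$ is thus strictly convex. Apply (\ref{GE}) with $L=t$ and $U=\Gamma_t/t$. We take $y=1$, $0$, $-1$ according as $\al<1$, $\al=1$, $\al>1$. By scaling, $\P\{U\le y\}$ equals, respectively,
\[
\P\{\eta_1\le t^{\al-1}\},\qquad\P\{\gamma_1\le-c_0\log t\},\qquad\P\{\gamma_1+b(1)\le-t^{\al-1}\}.
\]
If $\al\ne1$, then $\lambda_0=(|{\sf f}|/(2-\al))^{(2-\al)/(1-\al)}$ and the limit in (\ref{GE}) is $-|1-\al|\lambda_0$. If $\al=1$, then $\lambda_0=e^{-1-{\sf f}/c_0}$ and the limit is $-c_0\lambda_0$. \qed

\subsection{Proof of Theorem \ref{low2}, $\beta=2$, $\sigma\le1$}

Let $\|\cdot\|_*$ be the Cameron--Martin norm of $X$ on $[0,1]$, and let ${\bf e}$ be a unit eigenvector for $\varsigma^2$. Then $\|f\|_*\ge\|\dot f\|_2/\varsigma$, with equality for paths parallel to ${\bf e}$. By the Cameron--Martin formula,
\begin{equation}\label{CM}
\P\{X+f\in A\}\ge c>0\quad\Longrightarrow\quad\log\P\{X\in A\}\ge-\tfrac12\|f\|_*^2-C(1+\|f\|_*).
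\end{equation}

Let $\sigma<1$. Linear paths show that $J_\sigma<\infty$, and $|f(s)-f(r)|\le\|\dot f\|_2$ shows that $J_\sigma>0$. We have $\{\eta_1\le\ep\}=\{\cH(\ep^{1/\sigma}X)\le1\}$, and $\{\cH\le1\}$ is closed in the uniform norm by Fatou's lemma. Replacing a path $f$ by its arc length $\int_0^\cdot|\dot f|$ preserves $\|\dot f\|_2$ and does not increase $\cH$. So Schilder's theorem \cite[Theorem 5.2.3]{DZ} gives the upper bound on the probability.

For the lower bound, note that $J_\sigma$ is approached by functions $f$ with $f(0)=0$, $\dot f\ge c>0$ and $\cH(f)<1$. For such $f$, (\ref{gau}) and dominated convergence give $\E\cH(f{\bf e}+\ep^{1/\sigma}X)\to\cH(f)$. Now use Markov's inequality and (\ref{CM}) with the shift $\ep^{-1/\sigma}f{\bf e}$.

Let $\sigma=1$, and let $f(u)=vu{\bf e}$ with $v\to\infty$. By scaling and (\ref{gau}),
\[
\E\cH(X+f)\le v^{-1}\int_0^{v^2}\E|X_u+u{\bf e}|^{-1}du\sim2v^{-1}\log v .
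\]
Take $v=\lambda\ep^{-1}\log(1/\ep)$ with $\lambda>2$. Markov's inequality and (\ref{CM}) give the lower bound on the probability as $\lambda\downarrow2$.

For the upper bound put $\pi(du)=(1-u)^{3/2}u^{-1}du$ on $[\ep^2,1]$. Its total mass is $l\sim2\log(1/\ep)$. Define the seminorms
\[
N_u(f)=\frac1u\Big(\int_0^{1-u}|f(r+u)-f(r)|^2dr\Big)^{1/2},\qquad N_\pi(f)=\frac1l\int N_u(f)\,\pi(du).
\]
Two applications of Jensen's inequality give
\[
\eta_1\ge\int N_u(X)^{-1}\pi(du)\ge l/N_\pi(X).
\]
We have $N_\pi(f)\le\|\dot f\|_2\le\varsigma\|f\|_*$ and $\E N_\pi(X)\le C/\ep$. The Gaussian concentration inequality now yields
\[
\P\{\eta_1\le\ep\}\le\P\{N_\pi(X)\ge l/\ep\}\le\exp\Big\{-\frac{(l-C)^2}{2\varsigma^2\ep^2}\Big\}.
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{low3}, $3\beta/2\le\sigma<d$}

Put $\chi(\lambda)=\chi$ if $\al>3/2$, and $\chi(\lambda)=2\chi\log(1/\lambda)$ if $\al=3/2$. We shall show that
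\begin{equation}\label{fe}
\log\E e^{-\lambda\bar H_T}\sim\tfrac12\lambda^2T\chi(\lambda)\qquad\text{if }\lambda\downarrow0\text{ and }\lambda^2T\chi(\lambda)\to\infty .
\end{equation}
This suffices. Indeed, let $L=a^2/(T\chi(a/T))$. Then $L\to\infty$, and $\chi(\theta L/a)\sim\chi(a/T)$ for each fixed $\theta>0$. So (\ref{GE}) applies to $U=\bar H_T/a$, with $\Psi(\theta)=\theta^2/2$ and $y=-1$.

Cut $[0,T]$ into $n=2^{j_0}$ blocks $B_i$ of length $t\asymp\lambda^{-2}\log^{-3}(1/\lambda)$. By (\ref{var}), $nv_t\sim T\chi(\lambda)$ and $\lambda^2v_t\to0$. Write
\[
\bar H_T=\sum_i\bar H(B_i)+Y,\qquad Y=\sum_{j\le j_0}Y_j .
\]

\emph{Upper bound.} By (\ref{Y}), $\E e^{-\theta\lambda\bar H_t}$ stays bounded for each fixed $\theta>0$. Taylor's formula, H\"older's inequality and Lemma \ref{lvar} then give
\[
\E e^{-\theta\lambda\bar H_t}\le1+\tfrac12\theta^2\lambda^2v_t+O\big((\lambda^2v_t)^{3/2}\big).
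\]
We claim that $\log\E e^{-\theta\lambda Y}=o(\lambda^2T\chi(\lambda))$. For $\al>3/2$ this follows from (\ref{sums}) and (\ref{Y}). For $\al=3/2$, apply (\ref{Y}) to the $O(\log\log(1/\lambda))$ levels $j\le j_0$ with $t_j\le\lambda^{-2}$. At each other level, $-Y_j$ is at most the mean energy of the level, which is $O(Tt_j^{-1/2})$ by (\ref{rect}). These bounds add up to $O(\lambda T)$, and the claim follows. H\"older's inequality, with an exponent close to $1$ on the sum over blocks, gives the upper bound in (\ref{fe}).

\emph{Lower bound.} Fix a large $A$. Let $U$ be the centered version of $\bar H_t1\{|\bar H_t|\le A\sqrt{v_t}\}$, and let $\wt\P$ be the tilt with $w=1-\lambda U$. Then $|w-1|\le\ep:=2A\lambda\sqrt{v_t}\to0$. On $[0,T]$, by Lemma \ref{lvar},
\begin{equation}\label{tilt}
{\rm Ent}(\wt\P\,|\,\P)\le(\tfrac12+o(1))n\lambda^2v_t,\qquad\wt\E\,\bar H(B_i)\le-(1-CA^{-2})\lambda v_t .
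\end{equation}

We next show that, with $u=s-r$,
\begin{equation}\label{pair}
\wt\E K(X_s-X_r)\le k(u)+C\ep u^{-\al'} .
\end{equation}
Bound by $1+\ep$ the weights of the blocks that $[r,s]$ covers only in part, and the weight of one full block if there is one. Let $l$ be the number of the other full blocks, so that $lt\le u\le(l+3)t$. The characteristic function of a tilted block increment is real. It differs from $e^{-t\psi(\xi)}$ by
\[
|\E(w-1)(1-\cos\xi\cdot X_t)|\le\ep(1-e^{-t\psi(\xi)}).
\]
So its modulus is at most $\ep+(1-\ep)e^{-t\psi(\xi)}$. Integrating against $\widehat K$ gives
\[
\wt\E K(X_s-X_r)\le(1+\ep)^3\,\E\,k(u-t\mathcal B),
\]
where $\mathcal B$ is binomial with parameters $l$ and $\ep$. On $\{\mathcal B\le l/2\}$, (\ref{k}) gives $k(u-t\mathcal B)-k(u)\le Ct\mathcal Bu^{-\al'-1}$, which has mean at most $C\ep u^{-\al'}$. The complement is empty if $l=0$. If $l\ge1$, its probability is at most $2^l\ep^{(l+1)/2}\le C\ep(l+3)^{-2}$, and on it $k(u-t\mathcal B)\le k(t)\le Ct^{-\al'}$. This proves (\ref{pair}).

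Integrate (\ref{pair}) over the pairs $r<s$ in different blocks. Since $1<\al'<2$,
\[
\wt\E Y\le C\ep nt^{2-\al'}\le CA\lambda T\sqrt{\chi(\lambda)}\;t^{3/2-\al'}=o(\lambda T\chi(\lambda)).
\]
Together with (\ref{ent}) and (\ref{tilt}) this yields
\[
\log\E e^{-\lambda\bar H_T}\ge(\tfrac12-CA^{-2}-o(1))\,\lambda^2T\chi(\lambda).
\]
Let $A\to\infty$ to obtain (\ref{fe}). \qed

\section{Appendix: The variational problem on a large torus}

If $0<s<d$ and $s\le2\beta$, the Hardy--Littlewood--Sobolev inequality, the Sobolev inequality and interpolation give
\begin{equation}\label{HLS}
\iint\frac{g^2(x)g^2(y)}{|x-y|^{s}}\,dx\,dy\le C\|g\|_{4d/(2d-s)}^4\le C\|g\|^4_{\dot H^{s/4}}\le C\cE(g)^{s/\beta}\|g\|_2^{4-2s/\beta}.
\end{equation}
With $s=\beta\ba$ this shows that $\kappa>0$ in (\ref{GN}) and (\ref{Sob}). Any nonzero test function shows that $\kappa<\infty$.

We keep the notation of Section \ref{s4}, and write $\cE_\T$ for the Dirichlet form on $\T$.

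\begin{lemma}\label{torus}
For every $x>0$,
\[
\liminf_{T\to\infty}L_2^{-1}\inf\big\{\cE_\T(g):\ \|g\|_{L^2(\T)}^2=T,\ \cK_\T(g^2)\ge xa\big\}\ge\kappa x^{1/\ba}.
\]
\end{lemma}

\begin{proof}
It suffices to consider admissible $g$ with $\cE_\T(g)=O(L_2)$. Fix $\ep>0$ and $\zeta\in C_c^\infty((-\frac12,\frac12)^d)$ with $0\le\zeta\le1$ and $\int\zeta^4>1-\ep^2$. Regard $g$ as a periodic function on $\R^d$, and put $g_y(z)=g(z)\zeta((z-y)/S_0)$, with $y$ uniform on $[0,S_0)^d$. Then $\|g_y\|_2^2\le T$.

The part of $\cK(g_y^2)$ that comes from $|z-z'|\le2dR_2$ is at most $\cK_\T(g^2)$. Since $R_2/S_0\to0$, its average over $y$ is at least $(1-\ep^2)\cK_\T(g^2)$ for large $T$. Hence $\cK(g_y^2)\ge(1-\ep)xa$ with probability at least $1-\ep$.

Write $g=\sum_pc_pe^{ip\cdot z}$, with $p\in(2\pi/S_0)\Z^d$. The average of $\cE(g_y)$ is
\[
S_0^d\sum_p|c_p|^2(2\pi)^{-d}\int\psi(p+\xi/S_0)|\widehat\zeta(\xi)|^2d\xi\le(1+\ep)\cE_\T(g)+C_\ep TS_0^{-\beta},
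\]
because $\psi(p+\xi)\le(1+\ep)\psi(p)+C_\ep|\xi|^\beta$. By (\ref{size}) there is therefore a $y$ with
\begin{equation}\label{loc}
\cK(g_y^2)\ge(1-\ep)xa,\qquad\cE(g_y)\le\frac{1+\ep}{1-\ep}\,\cE_\T(g)+o(1).
\end{equation}

If $\al\ge2$, then (\ref{Sob}) gives $\cE(g_y)\ge\kappa\sqrt{(1-\ep)x}\,L_2$. If $\al<2$, fix $\sigma<s<\min\{2\beta,d\}$. Then $K(z)\le(1+\ep)|z|^{-\sigma}+C_\ep|z|^{-s}$. By (\ref{GN}) and (\ref{HLS}),
\[
(1-\ep)xa\le(1+\ep)\,a\Big(\frac{\cE(g_y)}{\kappa L_2}\Big)^\al+C_\ep\,a\Big(\frac{L_2}T\Big)^{(s-\sigma)/\beta},
\]
and the last term is $o(a)$. In both cases the lemma follows from (\ref{loc}) on letting $\ep\to0$.
\end{proof}

\end{document}
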